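\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Asymptotic Equivalence of Spectral Density Estimation\\
and Gaussian Scale Regression: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golubev, Nussbaum and Zhou showed that $n$ consecutive values of a stationary
Gaussian sequence, whose spectral density $f$ is bounded away from zero and has
Sobolev smoothness $\alpha>1/2$, are asymptotically equivalent to $n$
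independent centered Gaussians whose variances are local averages of $f$. We
derive this theorem, under its original assumptions, from two elementary facts.
A suitably tapered Fourier transform of the series is close in total variation
to a slightly shorter vector of independent Gaussians, by Bessel's inequality.
The few missing coordinates can be replaced by noise put in at random positions.
No localization, preliminary estimation or sample splitting is involved. The
proof gives explicit equivalence maps in both directions and a polynomial rate
for the Le Cam distance.
\end{abstract}

\noindent{\small\textit{Key words and phrases.} Le Cam distance, spectral
density, Gaussian scale model, data taper, Hartley transform, additional
observations.}

\section{Introduction and main results}

Let $y(t)$, $t\in\mathbb{Z}$, be a real centered stationary Gaussian sequence.
Its law is determined by its spectral density $f$, an even $2\pi$-periodic
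function, through
\begin{equation}\label{gamma}
\mathrm{E}\,y(t)y(t+k)=\gamma(k)=\int_{-\pi}^{\pi}e^{\ii k\omega}f(\omega)\,d\omega .
\end{equation}
Put $\Gamma_n(f)=(\gamma(s-t))_{s,t=1}^n$. If $f$ is known only to lie in a set
$\Sigma$, the data $y(1),\dots,y(n)$ form the experiment
\[
\cE_n=\bigl(N_n(0,\Gamma_n(f)),\ f\in\Sigma\bigr).
\]

Frequency domain methods treat the Fourier coefficients of the data as
independent variables with variances given by $f$. To turn this idealization
into an experiment, divide $[-\pi,\pi]$ into consecutive intervals
$W_{1,n},\dots,W_{n,n}$ of length $2\pi/n$ and set
\[
J_{j,n}(f)=\frac{n}{2\pi}\int_{W_{j,n}}f(x)\,dx,\qquad
D_n(f)=\mathrm{diag}\bigl(J_{1,n}(f),\dots,J_{n,n}(f)\bigr).
\]
The Gaussian scale model is
\[
\cG_n=\bigl(N_n(0,D_n(f)),\ f\in\Sigma\bigr).
\]
For $\alpha,M>0$, let $\Sigma_{\alpha,M}$ consist of the spectral densities with
\[
f\ge M^{-1},\qquad
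\gamma^2(0)+\sum_{k\in\mathbb{Z}}|k|^{2\alpha}\gamma^2(k)\le M .
\]
Our purpose is to give a short proof of the main theorem of Golubev, Nussbaum
and Zhou (2010, Theorem 1.1), a paper cited below as GNZ. The definition of Le
Cam's distance $\Delta$ is recalled at the end of this section.

\begin{theorem}[GNZ]\label{thm-main}
Suppose $\Sigma\subset\Sigma_{\alpha,M}$ with $\alpha>1/2$ and $M>0$. Then
$\Delta(\cE_n,\cG_n)\to0$ as $n\to\infty$.
\end{theorem}

The classes $\Sigma_{\alpha,M}$ decrease with $\alpha$, so it is enough to treat
$\alpha\le1$. We prove the following finite sample version.

\begin{theorem}\label{thm-rate}
Suppose $\Sigma\subset\Sigma_{\alpha,M}$ with $1/2<\alpha\le1$. There is a
constant $C=C(\alpha,M)$ such that for all integers $1\le r<n/2$
\[
\Delta(\cE_n,\cG_n)\le C\bigl(r^{1/2-\alpha}+r\,n^{1/2-\alpha}\bigr).
\]
\end{theorem}

The choice $r=\lfloor n^{(2\alpha-1)/(2\alpha+1)}\rfloor$ gives
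$\Delta(\cE_n,\cG_n)=O\bigl(n^{-(2\alpha-1)^2/(4\alpha+2)}\bigr)$, and hence
Theorem \ref{thm-main}. We do not claim that this rate is optimal.

The bound is achieved by the following maps. To pass from $\cE_n$ to $\cG_n$,
taper $r$ values at each end of the series, take a real Fourier transform at
$n-r$ frequencies, and insert $r$ independent $N(0,M^{-1})$ variables at random
positions. To pass from $\cG_n$ to $\cE_n$, insert $r$ such variables, take the
inverse Fourier transform of length $n+r$, and discard its first $r$ values.

Four comments relate the argument to earlier work.

\textbf{1.} \textit{The original proof.} GNZ observe that the Toeplitz and
circulant Gaussian laws stay apart in total variation, so the plain Fourier
transform is not an equivalence map. They therefore bracket $\cE_n$ between
scale models of slightly different sizes. This plan is theirs, as are the
comparison of covariance matrices in Euclidean norm and the idea of getting the
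upper bracket by shortening a periodic series. Their lower bracket requires a
local equivalence built from matrix square roots, sample splitting, preliminary
estimators and two globalization steps. They close the bracket by splitting
gamma variables, with the help of Besov space embeddings. Here one estimate
(Proposition \ref{prop-taper}) yields both brackets, and one more (Proposition
\ref{prop-insert}) closes the gap. The maps above also answer the request in GNZ
for simple explicit Markov kernels for this theorem.

\textbf{2.} \textit{Tapering.} Data tapers are a standard remedy for leakage in
the periodogram and the Whittle likelihood; see Dahlhaus (1988). Our taper has
property \eqref{pb} below, which is the window condition of Princen and Bradley
(1986). It also underlies the local trigonometric bases of Coifman and Meyer
(1991) and the smooth periodization of Wickerhauser (1993), and the
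orthogonality it produces is well known from that literature. The real form of
the Fourier transform that we use is due to Hartley (1942).

\textbf{3.} \textit{Additional observations.} The information in a few extra
i.i.d.\ observations was studied by Le Cam (1974), Helgeland (1982), Mammen
(1986) and Low and Zhou (2007). Hiding artificial observations among genuine
ones by random shuffling, with a $\chi^2$ bound for the mixture, is a known
device in that setting; see Axelrod, Garg, Han, Sharan and Valiant (2022).
Proposition \ref{prop-insert} adapts it to regression, where the order of the
genuine observations has to be kept.

\textbf{4.} \textit{White noise approximation and later work.} GNZ also state
that, under an additional Besov condition, $\cG_n$ is asymptotically equivalent
to white noise with drift $\log f$. For that separate result they refer to Zhou
(2004); we neither use nor reprove it. Butucea, Meister and Rohde (2024) treat
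locally stationary series by localization and a central limit theorem in total
variation. They need the covariance to be well approximated in a space of
dimension $K_n$ with $K_n^{10}\log n=o(n)$. Nussbaum and Szko{\l}a (2025) study
a quantum analog, with an upper information bound for $\alpha>1/2$ and a
converse for finitely dependent series. We know of no earlier proof of Theorem
\ref{thm-main} in its full range other than that of GNZ.

\paragraph{Relations between experiments.}
We write $\|P-Q\|_{TV}=\int|dP-dQ|$. For $\cE=(P_f,\,f\in\Sigma)$ and
$\cF=(Q_f,\,f\in\Sigma)$ let
\[
\delta(\cE,\cF)=\inf_K\sup_{f\in\Sigma}\|KP_f-Q_f\|_{TV},\qquad
\Delta(\cE,\cF)=\max\bigl(\delta(\cE,\cF),\delta(\cF,\cE)\bigr),
\]
where $K$ ranges over Markov kernels. Kernels contract total variation, so
errors at most add up when kernels are composed. In particular $\delta$ obeys
the triangle inequality.

\paragraph{Notation.}
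From here on $f\in\Sigma\subset\Sigma_{\alpha,M}$ with $1/2<\alpha\le1$, and $C$
stands for constants depending only on $\alpha$ and $M$. For a matrix,
$\|A\|^2=\sum_{j,l}A_{jl}^2$. Smoothness will enter only through the bound
\begin{equation}\label{modulus}
w_f(u):=\int_{-\pi}^{\pi}\bigl(f(x+u)-f(x)\bigr)^2dx
=\frac1{2\pi}\sum_k\gamma^2(k)\,|e^{\ii ku}-1|^2\le M|u|^{2\alpha},
\end{equation}
which follows from Parseval's identity and $|e^{\ii v}-1|^2\le4|v|^{2\alpha}$.

\section{The tapered Gaussian experiment}

Fix integers $1\le r<m$ and let $\omega_j=\pi(2j-1-m)/m$, $j=1,\dots,m$, be the
midpoints of the intervals $W_{j,m}$. This grid is symmetric about $0$, and all
$\omega_j\pm\omega_l$ are multiples of $2\pi/m$. Define a taper on $\mathbb{Z}$
by
\[
h(t)=\sin\Bigl(\frac{\pi}{2r}\min(t,\ r,\ m+r-t)\Bigr),\qquad 0\le t\le m+r,
\]
and $h(t)=0$ otherwise. It rises as a sine on $[0,r]$, equals $1$ on $[r,m]$,
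and falls as a cosine on $[m,m+r]$. Hence
\begin{equation}\label{pb}
h^2(t)+h^2(t+m)=1,\qquad t=1,\dots,m .
\end{equation}
Write $\cas a=\cos a+\sin a$, so that
\begin{equation}\label{cas}
\cas a\,\cas b=\cos(a-b)+\sin(a+b).
\end{equation}
The tapered experiment consists in observing
$\tilde z=(\tilde z_1,\dots,\tilde z_m)$, where
\begin{equation}\label{transform}
\tilde z_j=(2\pi m)^{-1/2}\sum_{t=1}^{m+r}h(t)\cas(t\omega_j)\,y(t).
\end{equation}
To compare it with $\cG_m$ we need two routine bounds, both proved in the
Appendix.

\begin{lemma}\label{lem-gauss}
If $A$ and $B$ are symmetric matrices of the same size whose eigenvalues are at
least $M^{-1}$, then $\|N(0,A)-N(0,B)\|_{TV}\le M\|A-B\|$.
\end{lemma}

\begin{lemma}\label{lem-window}
Let $H(v)=\sum_th(t)e^{\ii tv}$. If $0<|u|\le\pi$ and $|v-u|\le\pi/m$, then
\[
|H(v)|^2\le C\min(u^{-2},\,r^{-2}u^{-4}).
\]
\end{lemma}

\begin{proposition}\label{prop-taper}
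The law of $\tilde z$ satisfies
$\|\mathcal{L}(\tilde z)-N_m(0,D_m(f))\|_{TV}\le Cr^{1/2-\alpha}$.
\end{proposition}

\begin{proof}
Let $A$ be the covariance matrix of $\tilde z$, and abbreviate
$J_j=J_{j,m}(f)$. Integrals without limits are over $[-\pi,\pi]$. As $f$ is
even, \eqref{gamma} and \eqref{cas} give
$\gamma(s-t)=\int\cas(s\omega)\cas(t\omega)f(\omega)\,d\omega$. Therefore
\[
A_{jl}=\int f\psi_j\psi_l,\qquad\text{where}\quad
\psi_j(\omega)=(2\pi m)^{-1/2}\sum_th(t)\cas(t\omega_j)\cas(t\omega).
\]
The $\psi_j$ are orthonormal. Indeed,
$\int\cas(s\omega)\cas(t\omega)\,d\omega=2\pi\delta_{st}$, so
\[
\int\psi_j\psi_l=\frac1m\sum_th^2(t)
\bigl[\cos t(\omega_j-\omega_l)+\sin t(\omega_j+\omega_l)\bigr].
\]
The bracket has period $m$ in $t$. By \eqref{pb} the right side is thus the
average of the bracket over $t=1,\dots,m$, which is $\delta_{jl}$.

Orthonormality has two consequences. First, the eigenvalues of $A$ are at least
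$M^{-1}$, because $f\ge M^{-1}$. Second, the $(j,l)$ entry of $A-D_m(f)$ is
$\int(f-J_j)\psi_j\psi_l$, so Bessel's inequality, applied to each row, yields
\begin{equation}\label{bessel}
\|A-D_m(f)\|^2\le\sum_{j=1}^m\int(f-J_j)^2\psi_j^2 .
\end{equation}
By \eqref{cas},
\[
\psi_j(\omega)=(2\pi m)^{-1/2}
\bigl[\operatorname{Re}H(\omega-\omega_j)+\operatorname{Im}H(\omega+\omega_j)\bigr].
\]
We use first that $f$ and $|H|$ are even, and then Jensen's inequality for the
average $J_j$:
\begin{align*}
\int(f-J_j)^2\psi_j^2
&\le\frac{2}{\pi m}\int\bigl(f(\omega)-J_j\bigr)^2|H(\omega-\omega_j)|^2\,d\omega\\
&\le\frac1{\pi^2}\int_{W_{j,m}}\int
\bigl(f(\omega)-f(x)\bigr)^2|H(\omega-\omega_j)|^2\,d\omega\,dx .
\end{align*}
By periodicity we may substitute $\omega=x+u$ with $|u|\le\pi$. Since
$|x-\omega_j|\le\pi/m$, Lemma \ref{lem-window} applies to $v=\omega-\omega_j$.
Summing over $j$ and using \eqref{bessel} and \eqref{modulus}, we get
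\begin{equation}\label{key}
\|A-D_m(f)\|^2\le C\int w_f(u)\min(u^{-2},r^{-2}u^{-4})\,du\le Cr^{1-2\alpha};
\end{equation}
for the last step split the integral at $|u|=1/r$. Lemma \ref{lem-gauss}
completes the proof.
\end{proof}

\section{Lower and upper informativity brackets}

The vector $\tilde z$ is a function of $m+r$ consecutive values of the series,
and $m-r$ of these can be recovered from it. This gives both brackets at once.

\begin{corollary}\label{cor-bracket}
For $1\le r<m$,
\[
\delta(\cE_{m+r},\cG_m)\le Cr^{1/2-\alpha}
\qquad\text{and}\qquad
\delta(\cG_m,\cE_{m-r})\le Cr^{1/2-\alpha}.
\]
\end{corollary}

\begin{proof}
The first bound is Proposition \ref{prop-taper}, with \eqref{transform} as the
kernel. For the second, \eqref{cas} and the symmetry of the grid give
\[
\sum_{j=1}^m\cas(s\omega_j)\cas(t\omega_j)
=\sum_{j=1}^m\cos\bigl((s-t)\omega_j\bigr)=m\,\delta_{st}
\qquad\text{if }|s-t|<m .
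\]
The condition $|s-t|<m$ holds whenever $r<s\le m$ and $1\le t\le m+r$. For such
$s$ we also have $h(s)=1$, so
\begin{equation}\label{inverse}
(2\pi/m)^{1/2}\sum_{j=1}^m\cas(s\omega_j)\,\tilde z_j=y(s),\qquad s=r+1,\dots,m .
\end{equation}
By stationarity, this linear map sends $\mathcal{L}(\tilde z)$ exactly to
$N_{m-r}(0,\Gamma_{m-r}(f))$. Applying it to $N_m(0,D_m(f))$ instead changes the
image by at most the distance bounded in Proposition \ref{prop-taper}.
\end{proof}

\section{Closing the bracket}

\subsection{One more observation in the Gaussian scale model}

\begin{proposition}\label{prop-insert}
For all $m\ge1$ we have $\delta(\cG_m,\cG_{m+1})\le Cm^{1/2-\alpha}$.
\end{proposition}

\begin{proof}
Given data $z_1,\dots,z_m$ from $\cG_m$, draw independently $\xi\sim
N(0,M^{-1})$ and a uniform index $k\in\{1,\dots,m+1\}$, and report
\[
(z_1,\dots,z_{k-1},\ \xi,\ z_k,\dots,z_m).
\]
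Let $P_k$ be the law of this vector for fixed $k$. Let
$Q=N_{m+1}(0,D_{m+1}(f))$ be the target law, and let $Q_k$ be $Q$ with its
$k$th variance changed to $M^{-1}$. The error of the kernel is at most
\begin{equation}\label{twoterms}
\max_k\|P_k-Q_k\|_{TV}+\Bigl\|\frac1{m+1}\sum_kQ_k-Q\Bigr\|_{TV}.
\end{equation}
Write $a_j=J_{j,m}(f)$ and $b_j=J_{j,m+1}(f)$; all of these are at least
$M^{-1}$.

The first term comes from the change of grid. The interval $W_{j,m}$ lies in
$W_{j,m+1}\cup W_{j+1,m+1}$, an interval of length less than $4\pi/m$. For
$l\in\{j,j+1\}$, the difference $b_l-a_j$ is the average of $f(x')-f(x)$ over
$(x,x')\in W_{j,m}\times W_{l,m+1}$. Jensen's inequality gives
\[
(b_l-a_j)^2\le Cm^2\int_{W_{j,m}}\int_{|u|\le4\pi/m}
\bigl(f(x+u)-f(x)\bigr)^2du\,dx .
\]
Hence, by Lemma \ref{lem-gauss} and \eqref{modulus},
\begin{align}
\|P_k-Q_k\|_{TV}^2
&\le M^2\Bigl(\sum_{j<k}(b_j-a_j)^2+\sum_{j\ge k}(b_{j+1}-a_j)^2\Bigr)\notag\\
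&\le Cm^2\int_{|u|\le4\pi/m}w_f(u)\,du\le Cm^{1-2\alpha}.\label{grid}
\end{align}

For the second term, consider the likelihood ratios
\[
L_k(x)=\frac{dQ_k}{dQ}(x)
=(Mb_k)^{1/2}\exp\bigl(-(M-b_k^{-1})x_k^2/2\bigr)\le(Mb_k)^{1/2}.
\]
Under $Q$ they have mean $1$, and they are independent because $L_k$ depends
only on $x_k$. The square of the second term in \eqref{twoterms} is therefore
\[
\Bigl(\mathrm{E}_Q\Bigl|\frac1{m+1}\sum_k(L_k-1)\Bigr|\Bigr)^2
\le\frac{\sum_k\mathrm{Var}_Q\,L_k}{(m+1)^2}
\le\frac{M\sum_kb_k}{(m+1)^2}=\frac{M\gamma(0)}{2\pi(m+1)} .
\]
This is at most $Cm^{1-2\alpha}$, since $\gamma^2(0)\le M$ and $\alpha\le1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-rate}}

Let $1\le r<n/2$. By the triangle inequality,
\begin{align*}
\delta(\cE_n,\cG_n)&\le\delta(\cE_n,\cG_{n-r})
+\sum_{m=n-r}^{n-1}\delta(\cG_m,\cG_{m+1}),\\
\delta(\cG_n,\cE_n)&\le\sum_{m=n}^{n+r-1}\delta(\cG_m,\cG_{m+1})
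+\delta(\cG_{n+r},\cE_n).
\end{align*}
Proposition \ref{prop-insert} bounds each sum by $Crn^{1/2-\alpha}$. Corollary
\ref{cor-bracket}, with $m=n-r$ and $m=n+r$ respectively, bounds the other two
terms by $Cr^{1/2-\alpha}$. This proves Theorem \ref{thm-rate}, and with it
Theorem \ref{thm-main}. \qed

\begin{remark}
The same proof covers compact sets at the critical smoothness $1/2$. Suppose
that $\Sigma\subset\Sigma_{1/2,M}$ and that
$\sup_{f\in\Sigma}\sum_{|k|>K}|k|\gamma^2(k)\to0$ as $K\to\infty$. The identity
in \eqref{modulus} shows that, as $r\to\infty$,
\[
\varepsilon_r^2:=\sup_{f\in\Sigma}\int_{\mathbb{R}}w_f(u)
\min(u^{-2},r^{-2}u^{-4})\,du
\le C\sup_{f\in\Sigma}\sum_k\gamma^2(k)\min\Bigl(|k|,\frac{k^2}{r}\Bigr)\to0 .
\]
Omitting the last inequality in \eqref{key} and in \eqref{grid}, we obtain the
two propositions with the bounds $C\varepsilon_r$ and
$C(\varepsilon_m+m^{-1/2})$. Thus
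$\limsup_n\Delta(\cE_n,\cG_n)\le C\varepsilon_r$ for every $r$, and
$\Delta(\cE_n,\cG_n)\to0$.
\end{remark}

\section{Appendix: auxiliary statements}

\subsection{Proof of Lemma \ref{lem-gauss}}

Let $P=N(0,A)$ and $Q=N(0,B)$. We use Pinsker's inequality
$\|P-Q\|_{TV}^2\le2\,\mathrm{KL}(P,Q)$, where $\mathrm{KL}$ is the
Kullback--Leibler divergence (Tsybakov, 2009, Lemma 2.5). Adding the reverse
divergence cancels the log-determinants:
\begin{align*}
\|P-Q\|_{TV}^2&\le2\,\mathrm{KL}(P,Q)+2\,\mathrm{KL}(Q,P)
=\tr\bigl(B^{-1}A+A^{-1}B-2I\bigr)\\
&=\|A^{-1/2}(A-B)B^{-1/2}\|^2\le M^2\|A-B\|^2 .\tag*{$\square$}
\end{align*}

\subsection{Proof of Lemma \ref{lem-window}}

Put $d(t)=h(t)-h(t-1)$. Since $h$ rises from $0$ to $1$ and falls back,
$\sum_t|d(t)|=2$. Since $h$ is concave on $[0,m+r]$, the sequence $d$ decreases
from $d(1)=\sin\frac{\pi}{2r}$ to $d(m+r)=-\sin\frac{\pi}{2r}$, and it vanishes
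outside this range. Thus $\sum_t|d(t)-d(t-1)|=4\sin\frac{\pi}{2r}\le2\pi/r$.
Multiplying a trigonometric polynomial by $1-e^{\ii v}$ replaces its
coefficients by their differences. With $\rho=|1-e^{\ii v}|$ we therefore have
\[
|H(v)|\le2m,\qquad\rho\,|H(v)|\le2,\qquad\rho^2|H(v)|\le2\pi/r .
\]
Finally, $2|u|/\pi\le|1-e^{\ii u}|\le\rho+\pi/m$. Hence $|u|\,|H(v)|\le C$ and
$u^2|H(v)|\le C(r^{-1}+m^{-1})\le C/r$. \qed

\end{document}
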